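\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bfk}{{\mathbf k}}

\begin{document}

\title{Invariant subspaces of analytic Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed shift-invariant subspace of the analytic Besov space $B^s_p$, where $1<p<\infty$ and $0<s<1$, is generated by a single multiplier. This extends to all $p$ the theorems of Richter, Sundberg and Aleman on Dirichlet spaces. It follows that every function in $B^s_p$ is a quotient of two multipliers, and that the space and its multiplier algebra have the same zero sets. The wandering-subspace theorem, which is specific to Hilbert space, is replaced by a local estimate for Hadamard multipliers together with a form of the Schur algorithm.
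\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

\subsection{Analytic Besov spaces}
Throughout, $m$ is normalized arc length on the boundary $\TT$ of the unit disk $\DD$. For $1<p<\infty$ and $0<s<1$, the \emph{analytic Besov space} $B^s_p$ consists of those $f$ in the Hardy space $H^1$ for which
\begin{equation}\label{E:besov}
\|f\|^p:=|f(0)|^p+\int_\TT\int_\TT\frac{|f(z)-f(\zeta)|^p}{|z-\zeta|^{1+sp}}\,dm(z)\,dm(\zeta)<\infty .
\end{equation}
An equivalent condition is that $|f'(z)|^p(1-|z|)^{p(1-s)-1}$ be area-integrable on $\DD$. The scale contains:
\begin{itemize}
\item the Dirichlet space ($p=2$, $s=1/2$);
\item the M\"obius-invariant Besov spaces ($s=1/p$);
\item the spaces of primitives of $L^p$ Bergman functions ($s=1-1/p$).
\end{itemize}
A \emph{multiplier} of $B^s_p$ is a function $\phi$ such that $\phi B^s_p\subset B^s_p$.

\subsection{Invariant subspaces}
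A closed subspace $M$ is \emph{invariant} if $zM\subset M$, and its \emph{index} is $\dim(M/zM)$. We write $[f]$ for the smallest invariant subspace containing $f$, and call $f$ \emph{cyclic} if $[f]$ is the whole space.

By Beurling's theorem \cite{Be49}, every invariant subspace of $H^2$ has a single generator. Analogues are known in the following cases:
\begin{itemize}
\item the Besov algebras, where $sp>1$, through the description of their closed ideals (Shirokov \cite{Sh82});
\item the Dirichlet space (Richter \cite{Ri88}), where the generator can be taken to be a multiplier (Richter and Sundberg \cite{RS92});
\item Dirichlet spaces with superharmonic weights, which include $B^s_2$ for $s\le1/2$ (Aleman \cite{Al93}; see \cite{BEEH26} for recent work).
\end{itemize}
The first case relies on continuity up to the boundary. In the other two, the generator is a unit vector in $M\ominus zM$, and it generates $M$ by a wandering-subspace theorem for operators on Hilbert space.

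Neither method applies when $p\ne2$ and $sp\le1$, a range that contains all the M\"obius-invariant spaces with $p\neq2$. Inner--outer factorization is well understood there \cite{Bo03,Dy98}. However, to our knowledge, it has remained open whether every invariant subspace is singly generated, and whether it even contains a nonzero multiplier. We answer both questions.

\subsection{Statement of main results}

\begin{theorem}\label{T:main}
Let $1<p<\infty$ and $0<s<1$, and let $M$ be a nonzero invariant subspace of $B^s_p$. Then $M=[\phi]$ for some multiplier $\phi$ of $B^s_p$. If $\phi=\Theta F$, with $\Theta$ inner and $F$ outer, then $F\in B^s_p$ and
\[
M=[F]\cap\Theta H^1 .
\]
\end{theorem}

\begin{remark}
For $s<0$, the condition on $f'$ defines a weighted Bergman space. Such spaces have invariant subspaces of index greater than one \cite{HRS96}, and these cannot be singly generated.
\end{remark}

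Most of Theorem~\ref{T:main} holds in a much larger class of spaces. Fix $1<q<\infty$ and $0<s<1$. For $\zeta\in\overline\DD$, put
\[
\|g\|_\zeta^q:=\int_\TT|g(z)|^q\,|z-\zeta|^{q(1-s)-1}\,dm(z).
\]
If $f(z)=a+(z-\zeta)g(z)$ with $a\in\CC$ and $g\in H^1$, we set $D_\zeta(f):=\|g\|_\zeta$. If $f$ has no such representation, we set $D_\zeta(f):=\infty$. Given $1<p<\infty$ and a nonzero finite positive Borel measure $\mu$ on $\overline\DD$, let $X=X^s_{p,q}(\mu)$ be the space of $f\in H^1$ such that
\[
\|f\|^p:=|f(0)|^p+\int_{\overline\DD}D_\zeta(f)^p\,d\mu(\zeta)<\infty .
\]
Then $X^s_{p,p}(m)=B^s_p$, with the norm \eqref{E:besov}. The spaces $X^{1/2}_{2,2}(\mu)$ are the Dirichlet spaces with superharmonic weights (see \cite[\S2]{MR19}). For $p>2/(1+2s)$, the spaces $X^s_{p,2}(m)$ are the Hardy--Sobolev spaces, by the periodic form of Stein's theorem \cite{St61}.

\begin{theorem}\label{T:general}
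Let $M$ be a nonzero invariant subspace of $X=X^s_{p,q}(\mu)$.
\begin{enumerate}[\normalfont(i)]
\item $M$ has index one.
\item $M=[h]$ for some $h\in X\cap H^\infty$.
\item If $M=[\Theta F]$, with $\Theta$ inner and $F$ outer, then $F\in X$ and $M=[F]\cap\Theta H^1$.
\end{enumerate}
\end{theorem}

Our starting point is an idea of Mashreghi and Ransford \cite{MR19}. They observed that, on writing $f=a+(z-\zeta)g$, a Hadamard multiplier acting on $f$ turns into an explicit triangular matrix acting on $g$. An estimate for this matrix that is uniform in $\zeta$ can then be integrated against any measure. In this way they obtained the density of polynomials in weighted Dirichlet spaces without a wandering-subspace theorem. We shall see that the method does not need Hilbert space, and that it reaches all invariant subspaces. The first step is the following result, in which $\sigma_n$ denotes the $n$-th Fej\'er mean.

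\begin{theorem}\label{T:Fejer}
\begin{enumerate}[\normalfont(i)]
\item There is a constant $C$, depending only on $q$ and $s$, such that
\[
D_\zeta(\sigma_nf)\le C\,D_\zeta(f)\qquad(f\in H^1,\ \zeta\in\overline\DD,\ n\ge0).
\]
In particular, polynomials are dense in $X$.
\item If $f,g\in X$ and $g/f\in H^\infty$, then $g\in[f]$.
\end{enumerate}
\end{theorem}

Part (ii) reduces the search for a generator of $M$ to the search for one function in $M$ that dominates a given sequence in $M$. We find it by an extremal form of the Schur algorithm, which is the main new step. The next theorem converts a bounded generator into a multiplier.

\begin{theorem}\label{T:mult}
Let $f_1,\dots,f_N\in B^s_p\cap H^\infty$. There exists an outer multiplier $\psi$ of $B^s_p$ such that, for each $j$, the function $\psi f_j$ is a multiplier and $[\psi f_j]=[f_j]$.
\end{theorem}

\begin{corollary}\label{C:smirnov}
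Every $f\in B^s_p$ can be written $f=\phi_1/\phi_2$, where $\phi_1,\phi_2$ are multipliers and $\phi_2$ is cyclic and outer. Consequently $B^s_p$ and its multiplier algebra have the same zero sets.
\end{corollary}

For $p=2$ and $s\le1/2$, the corollary is known from the complete Pick property \cite{AHMR17,MS94}, a tool that is again confined to Hilbert space.

Basic facts about $D_\zeta$ are collected in \S\ref{S:background}. The proofs occupy \S\S\ref{S:Fejer}--\ref{S:main}, and \S\ref{S:conclusion} lists what is left open.

\section{Background on the local seminorms}\label{S:background}

The letter $C$ denotes constants that depend only on $p,q,s,\mu$. We use the convention $0\cdot\infty=0$.

Suppose that $f=a+(z-\zeta)g$ with $g\in H^1$. Then $a=\lim_{r\to1}f(r\zeta)$, because $(1-r)g(r\zeta)\to0$. We denote this limit by $f(\zeta)$. Thus
\[
D_\zeta(f)^q=\int_\TT\frac{|f(z)-f(\zeta)|^q}{|z-\zeta|^{1+sq}}\,dm(z).
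\]
Conversely, suppose that $f\in H^1$, that $f(\zeta)$ exists, and that this integral is finite. Then $(f-f(\zeta))/(z-\zeta)$ is in the Smirnov class and, by \eqref{E:L1} below, in $L^1$. So it belongs to $H^1$.

The exponent $q(1-s)-1$ lies in the interval $(-1,q-1)$. Hence the weights $|z-\zeta|^{q(1-s)-1}$ satisfy the Muckenhoupt condition $A_q$ on $\TT$, uniformly for $\zeta\in\overline\DD$. Also, by H\"older's inequality,
\begin{equation}\label{E:L1}
\|g\|_{L^1}\le C\|g\|_\zeta\quad\text{and}\quad\|1\|_\zeta\le C .
\end{equation}
The theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW73} states that the Riesz projection $P$ is bounded on $L^q(w)$ for $w\in A_q$, with a bound depending only on $q$ and the $A_q$ constant of $w$. So there exists $K=K(q,s)$ such that
\begin{equation}\label{E:Riesz}
\|Pk\|_\zeta\le K\|k\|_\zeta\qquad(\zeta\in\overline\DD).
\end{equation}
Since $P((z-\zeta)k)=\widehat k(-1)+(z-\zeta)Pk$, it follows that
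\begin{equation}\label{E:Plocal}
D_\zeta\bigl(P((z-\zeta)k)\bigr)\le K\|k\|_\zeta .
\end{equation}

For $u\in H^\infty$, we write $T_{\overline u}f:=P(\overline uf)$. The use of these operators to remove inner factors goes back to Havin \cite{Ha71}.

\begin{lemma}\label{L:rules}
Let $D_\zeta(f)<\infty$ and let $u\in H^\infty$. Then
\begin{gather}
\|f\|_{H^1}+|f(\zeta)|\le C\bigl(|f(0)|+D_\zeta(f)\bigr),\label{E:H1}\\
D_\zeta(uf)\le\|u\|_\infty D_\zeta(f)+|f(\zeta)|D_\zeta(u),\label{E:prod}\\
|f(\zeta)|D_\zeta(u)\le\|u\|_\infty D_\zeta(f)+D_\zeta(uf),\label{E:revprod}\\
D_\zeta(T_{\overline u}f)\le K\|u\|_\infty D_\zeta(f).\label{E:toep}
\end{gather}
\end{lemma}

\begin{proof}
Write $f=f(\zeta)+(z-\zeta)g$. Then $f(\zeta)=f(0)+\zeta g(0)$, so \eqref{E:H1} follows from \eqref{E:L1}. Both \eqref{E:prod} and \eqref{E:revprod} come from the identity $uf=f(\zeta)u+(z-\zeta)ug$ and the triangle inequality. Finally, $P\overline u$ is constant, so \eqref{E:toep} is \eqref{E:Plocal} with $k=\overline ug$.
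\end{proof}

Integrating with respect to $\mu$, we obtain the following facts. The space $X$ contains the polynomials and embeds continuously in $H^1$. Multiplication by $z$ is bounded on $X$. Also,
\begin{equation}\label{E:toepX}
\|T_{\overline u}f\|\le C\|u\|_\infty\|f\|,
\end{equation}
and, for bounded $f,g\in X$,
\begin{equation}\label{E:algebra}
\|fg\|\le C\bigl(\|f\|_\infty\|g\|+\|g\|_\infty\|f\|\bigr).
\end{equation}
By \eqref{E:toepX}, dividing a function in $X$ by any divisor of its inner factor leaves it in $X$.

\begin{lemma}\label{L:weak}
The space $X$ is a reflexive Banach space. If $(f_n)$ is bounded in $X$ and converges pointwise on $\DD$ to $f$, then $f\in X$, $\|f\|\le\liminf\|f_n\|$, and $f_n\to f$ weakly. In particular, a closed subspace that contains every $f_n$ also contains $f$.
\end{lemma}

\begin{proof}
Fix $\zeta$, and suppose that $\liminf D_\zeta(f_n)<\infty$. Along a subsequence that realizes the lower limit, write $f_n=f_n(\zeta)+(z-\zeta)g_n$. We may assume that $g_n$ converges weakly in the weighted $L^q$ space, to $g$ say. By \eqref{E:L1}, $g\in H^1$ and $g_n\to g$ pointwise on $\DD$. Thus $f-(z-\zeta)g$ is constant, and $D_\zeta(f)\le\liminf D_\zeta(f_n)$.

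Fatou's lemma now gives the norm inequality, and this implies that $X$ is complete. By its definition, $X$ embeds isometrically in the reflexive space $\CC\oplus_pL^p(\mu;L^q(\TT))$, so it is reflexive. As point evaluations are continuous, $f$ is the only possible weak cluster point of $(f_n)$.
\end{proof}

\section{Proof of Theorem~\ref{T:Fejer}}\label{S:Fejer}

\begin{proof}[Proof of Theorem~\ref{T:Fejer}\,(i)]
Let $f=a+(z-\zeta)g$, where $g=\sum b_kz^k$ and $\|g\|_\zeta<\infty$. The mean $\sigma_n$ is the Hadamard multiplier with coefficients $c_k:=\max\{0,1-k/(n+1)\}$. Following \cite[\S3]{MR19}, consider the polynomial
\[
G(z):=\sum_{j\ge0}\Bigl(c_{j+1}b_j+\sum_{k>j}(c_{k+1}-c_k)b_k\zeta^{k-j}\Bigr)z^j .
\]
For $j\ge1$, the coefficient of $z^j$ in $(z-\zeta)G$ is $c_j(b_{j-1}-\zeta b_j)=c_j\widehat f(j)$. Hence $\sigma_nf-(z-\zeta)G$ is constant, and $D_\zeta(\sigma_nf)=\|G\|_\zeta$.

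To estimate $G$ outside Hilbert space, we express it through $P$. Let $S_l$ be the $l$-th partial sum operator. The difference $c_{k+1}-c_k$ equals $-1/(n+1)$ for $k\le n$ and vanishes for $k>n$. Therefore
\[
G=\frac1{n+1}\sum_{l=0}^{n-1}S_lg-P(\kappa S_ng),
\qquad\text{where}\quad
\kappa(z):=\frac1{n+1}\sum_{l=1}^n\zeta^l\overline z^{\,l}.
\]
We have $|\kappa|\le1$ on $\TT$ and $S_lg=g-z^{l+1}P(\overline z^{\,l+1}g)$. So \eqref{E:Riesz} gives $\|G\|_\zeta\le(1+K)^2\|g\|_\zeta$, as required.

If $f\in X$, then $(\sigma_nf)$ is therefore bounded in $X$. By Lemma~\ref{L:weak}, $f$ lies in the closure of the polynomials.
\end{proof}

The deduction of (ii) from a local estimate follows the argument of Richter and Sundberg \cite{RS91,RS92}, who used dilates.

\begin{proof}[Proof of Theorem~\ref{T:Fejer}\,(ii)]
Put $u:=g/f$, and recall that $\|\sigma_nu\|_\infty\le\|u\|_\infty$. For $\mu$-almost every $\zeta$, we apply in turn \eqref{E:prod}, part (i) and \eqref{E:revprod}, to get
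\begin{align*}
D_\zeta\bigl((\sigma_nu)f\bigr)
&\le\|u\|_\infty D_\zeta(f)+C|f(\zeta)|D_\zeta(u)\\
&\le C\bigl(\|u\|_\infty D_\zeta(f)+D_\zeta(g)\bigr).
\end{align*}
Thus the polynomial multiples $(\sigma_nu)f$ of $f$ are bounded in $X$. They converge pointwise to $g$, so $g\in[f]$ by Lemma~\ref{L:weak}.
\end{proof}

\section{Proof of Theorem~\ref{T:general}\,(i)}\label{S:index}

We first truncate. Cut-off functions were used for the same purpose in \cite{RSh88,Al92,Bo03}; the version below needs only Lemma~\ref{L:rules}. For $f\in X$ and $t>0$, let $H_{f,t}$ be the outer function with
\[
|H_{f,t}|^2=|f|^2+t^2\ \text{ a.e.\ on }\TT,\qquad H_{f,t}(0)>0 .
\]
Then $|f|\le|H_{f,t}|$ and $t\le|H_{f,t}|$ on $\DD$.

\begin{lemma}\label{L:quotient}
Let $f\in X$, $t>0$ and $H:=H_{f,t}$. If $g,k\in X$ satisfy $|g|\le|H|$ and $|k|\le|H|$ on $\DD$, then
\[
D_\zeta(gk/H)\le D_\zeta(g)+D_\zeta(k)+KD_\zeta(f).
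\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. The functions $u:=f/H$ and $v:=t/H$ lie in the unit ball of $H^\infty$, and $H=\overline uf+\overline vt$ a.e.\ on $\TT$. So $H-T_{\overline u}f$ is constant, and \eqref{E:toep} gives $D_\zeta(H)\le KD_\zeta(f)$.

By \eqref{E:revprod}, we have $|H(\zeta)|D_\zeta(g/H)\le D_\zeta(H)+D_\zeta(g)$. By \eqref{E:prod}, we have $D_\zeta(gk/H)\le D_\zeta(k)+|k(\zeta)|D_\zeta(g/H)$. Since $|k(\zeta)|\le|H(\zeta)|$, the result follows.
\end{proof}

\begin{lemma}\label{L:trunc}
For $f\in X$ and $t>0$, the function $f^{[t]}:=tf/H_{f,t}$ satisfies
\[
|f^{[t]}|\le\min\{t,|f|\},\qquad\|f^{[t]}\|\le C\|f\|,\qquad[f^{[t]}]=[f].
\]
Moreover $t/H_{f,t}\to1$ pointwise as $t\to\infty$.
\end{lemma}

\begin{proof}
The first inequality is clear, and the second is Lemma~\ref{L:quotient} with $g=f$ and $k=t$. The limit holds because $0\le\log|H_{f,t}/t|\le|f|/t$ on $\TT$.

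By Theorem~\ref{T:Fejer}\,(ii), $f^{[t]}\in[f]$. For each $t'>0$, the quotient $f^{[t']}/f^{[t]}$ is bounded, so likewise $f^{[t']}\in[f^{[t]}]$. Letting $t'\to\infty$ and using Lemma~\ref{L:weak}, we get $f\in[f^{[t]}]$.
\end{proof}

From now on, $d$ denotes the least order of vanishing at $0$ of a function in $M$. The argument below is a form of those in \cite{Bou86,RSh88}.

\begin{proof}[Proof of Theorem~\ref{T:general}\,(i)]
It is enough to show that
\begin{equation}\label{E:division}
f\in M,\ \widehat f(d)=0\quad\Longrightarrow\quad f/z\in M .
\end{equation}
By Lemma~\ref{L:trunc}, $M$ contains a bounded function $g=z^dg_0$ with $g_0(0)\ne0$.

Suppose first that $f=z^{d+1}f_0$ is bounded. The functions $f_0$ and $g_1:=(g_0-g_0(0))/z$ are bounded, and they belong to $X$ by \eqref{E:toepX}. By \eqref{E:algebra} and Theorem~\ref{T:Fejer}\,(ii), we have $f_0g\in[g]$ and $g_1f\in[f]$. Hence
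\[
g_0(0)f/z=f_0g-g_1f\in M .
\]

For general $f$, this shows that $f^{[t]}/z\in M$ for all $t$. These functions are bounded in $X$, by \eqref{E:toepX} and Lemma~\ref{L:trunc}, and they tend pointwise to $f/z$ as $t\to\infty$. Lemma~\ref{L:weak} completes the proof.
\end{proof}

\section{Proofs of Theorem~\ref{T:general}\,(ii) and (iii)}\label{S:schur}

The next lemma takes the place of the wandering-subspace theorem. Its basic move is to rotate a column of functions and then divide one entry by $z$. This is the step of the Schur algorithm used in spectral factorization (see \cite{KS95}). The point is that any number of these moves amounts to a single co-analytic Toeplitz operator, so the norms do not accumulate.

\begin{lemma}\label{L:schur}
Let $f_1,\dots,f_N\in M$. There exists $h\in M$ such that
\[
|f_j|\le|h|\ \text{ on }\DD\quad(1\le j\le N)
\qquad\text{and}\qquad
\|h\|\le C\sum_{j=1}^N\|f_j\|,
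\]
where $C$ is independent of $N$.
\end{lemma}

\begin{proof}
Let $\bff$ be the column with entries $f_j$. Let $\mathcal S$ be the set of holomorphic $N\times N$ matrix functions on $\DD$ of operator norm at most $1$. Define $\cK$ to be the set of columns $\bfk\in M^N$ such that
\begin{equation}\label{E:K}
\bff=\Phi\bfk\quad\text{and}\quad\bfk=P(\Psi^*\bff)
\qquad\text{for some }\Phi,\Psi\in\mathcal S .
\end{equation}
Clearly $\bff\in\cK$. If $\bfk\in\cK$, then $k_i=\sum_jT_{\overline{\Psi_{ji}}}f_j$ with $\|\Psi_{ji}\|_\infty\le1$. So, by \eqref{E:toepX},
\begin{equation}\label{E:Kbound}
\|k_i\|\le C\sum_{j=1}^N\|f_j\|\qquad(1\le i\le N).
\end{equation}

We claim that $\cK$ is compact for locally uniform convergence. Given a sequence $(\bfk_n)$ in $\cK$, Montel's theorem provides a subsequence along which $\bfk_n$, $\Phi_n$ and $\Psi_n$ all converge locally uniformly. The entries of $\Psi_n$ then converge weak* in $L^\infty(\TT)$, so both identities in \eqref{E:K} pass to the limit. The limit column lies in $M^N$, by \eqref{E:Kbound} and Lemma~\ref{L:weak}. This proves the claim.

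The set $\cK$ also has the following stability property. Let $\bfk\in\cK$, and suppose that $\bfk=R\bfk'$, where $\bfk'\in M^N$ and $R$ is a matrix polynomial that is unitary on $\TT$. Then $\bff=(\Phi R)\bfk'$ and
\[
\bfk'=P(R^*\bfk)=P((\Psi R)^*\bff).
\]
Thus $\bfk'\in\cK$.

Choose $\bfk\in\cK$ to maximize the Euclidean norm of the Taylor coefficient $\widehat\bfk(d)$. Using a constant unitary matrix $R$, we may arrange that $\widehat{k_i}(d)=0$ for all $i\ge2$.

Suppose that $k_i\not\equiv0$ for some $i\ge2$. Then $k_i$ vanishes at $0$ to order $d+l$ for some $l\ge1$. Applying \eqref{E:division} $l$ times, we find that $k_i/z^l\in M$. Let $\bfk'$ be the column obtained by replacing $k_i$ with $k_i/z^l$. By stability, with $R$ diagonal, $\bfk'\in\cK$. But $|\widehat{\bfk'}(d)|>|\widehat\bfk(d)|$, which contradicts maximality.

Therefore $k_2=\dots=k_N=0$. By \eqref{E:K}, $f_j=\Phi_{j1}k_1$ for each $j$, and we can take $h:=k_1$.
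\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}\,(ii)]
Since polynomials are dense, $X$ is separable. Choose $(f_j)_{j\ge1}$ with dense linear span in $M$ and with $\sum_j\|f_j\|<\infty$. Let $h_N$ be the function that Lemma~\ref{L:schur} associates to $f_1,\dots,f_N$. The sequence $(h_N)$ is bounded in $X$, so a subsequence converges pointwise to some $h\in M$.

We have $|f_j|\le|h|$ on $\DD$ for every $j$. By Theorem~\ref{T:Fejer}\,(ii), each $f_j$ belongs to $[h]$, whence $M=[h]$. Finally, by Lemma~\ref{L:trunc}, we may replace $h$ by the bounded function $h^{[1]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}\,(iii)]
We have $F=T_{\overline\Theta}(\Theta F)\in X$. By Theorem~\ref{T:Fejer}\,(ii), $\Theta F\in[F]$. As $X\cap\Theta H^1$ is closed and invariant, it follows that $M\subset[F]\cap\Theta H^1$.

Conversely, let $g$ be a nonzero element of $[F]\cap\Theta H^1$. By Lemma~\ref{L:trunc}, we may suppose that $g$ is bounded. Let $G$ be its outer factor, normalized so that $G(0)>0$. We show successively that $gg^{[1]}$, $gG$ and $g$ lie in $M$.

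Choose polynomials $\pi_n$ such that $\pi_nF\to g$ in $X$, and put $k_n:=(\pi_nF)^{[1]}$. By Lemma~\ref{L:trunc} and \eqref{E:algebra}, the sequence $(gk_n)$ is bounded in $X$. Both $g/\Theta$ and $k_n/F$ are in $H^\infty$, so $gk_n\in[\Theta F]=M$ by Theorem~\ref{T:Fejer}\,(ii). Now $\pi_nF\to g$ in $H^1$, and the function $x\mapsto\log(1+x^2)$ is Lipschitz. Therefore $k_n\to g^{[1]}$ pointwise, and $gg^{[1]}\in M$.

By Lemma~\ref{L:schur}, there exists $h\in M$ with $|gg^{[1]}|\le|h|$ and $|\Theta F|\le|h|$ on $\DD$. The second inequality shows that the inner factor of $h$ divides $\Theta$, and hence divides that of $g$. The first shows that
\[
|gG|=|g|^2\le(1+\|g\|_\infty)|h|\quad\text{a.e.\ on }\TT .
\]
Hence $gG/h\in H^\infty$. As $gG\in X$, we conclude that $gG\in[h]\subset M$.

Lastly, for $0<\epsilon\le1$, consider $gG/H_{G,\epsilon}$. Since $|g|\le|G|\le|H_{G,\epsilon}|$, these functions are bounded in $X$, by Lemma~\ref{L:quotient}. Each is a bounded multiple of $gG$, and so belongs to $M$. As $\epsilon\to0$, we have $H_{G,\epsilon}\to G$ pointwise, by dominated convergence. Thus $g\in M$.
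\end{proof}

\section{Proof of Theorem~\ref{T:mult}}\label{S:mult}

In this section $q=p$ and $\mu=m$. We write
\[
d\nu(z,\zeta):=\frac{dm(z)\,dm(\zeta)}{|z-\zeta|^{1+sp}}.
\]
Let $Y$ be the reflexive space of real $u\in L^p(\TT)$ such that $\iint|u(z)-u(\zeta)|^p\,d\nu<\infty$. For $u\in Y$, set
\[
\widetilde D_\zeta(u)^p:=\int_\TT\frac{|u(z)-u(\zeta)|^p}{|z-\zeta|^{1+sp}}\,dm(z).
\]

Dividing a measure by a power of its potential to obtain a trace inequality is a known device \cite{MV95}. The test function used below is the one in the ground-state and logarithmic estimates for the fractional $p$-Laplacian \cite{FS08,DKP16}.

\begin{lemma}\label{L:potential}
Let $E\in L^\infty(\TT)$ with $E\ge1$. There exists $W\in Y$ such that $W\ge1$, $\int W^p\,dm=\int E\,dm$ and, for all polynomials $g$,
\begin{equation}\label{E:carleson}
\int_\TT|g(\zeta)|^p\,\frac{E(\zeta)+\widetilde D_\zeta(W)^p}{W(\zeta)^p}\,dm(\zeta)\le C\|g\|^p .
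\end{equation}
The constant $C$ is independent of $E$.
\end{lemma}

\begin{proof}
The functional
\[
u\mapsto\frac1p\iint|u(z)-u(\zeta)|^p\,d\nu+\frac1p\int|u|^p\,dm-\int Eu\,dm
\]
is convex, continuous and coercive on $Y$. It therefore has a minimizer $U$, and
\begin{equation}\label{E:EL}
\cE(\varphi)+\int|U|^{p-2}U\varphi\,dm=\int E\varphi\,dm\qquad(\varphi\in Y),
\end{equation}
where
\[
\cE(\varphi):=2\iint_{U(z)>U(\zeta)}\bigl(U(z)-U(\zeta)\bigr)^{p-1}\bigl(\varphi(z)-\varphi(\zeta)\bigr)\,d\nu .
\]
For $\varphi:=\max\{1-U,0\}$ we have $\cE(\varphi)\le0$, so $\int(|U|^{p-2}U-E)\varphi\,dm\ge0$. Since $E\ge1$, this forces $U\ge1$ a.e. Put $W:=U^{(p-1)/p}$. Then $W\in Y$, and the choice $\varphi:=1$ gives $\int W^p\,dm=\int E\,dm$.

Now take $\varphi:=|g|^pU^{1-p}$. This belongs to $Y$, being the product of a Lipschitz function and a bounded element of $Y$. At a point where $U(z)>U(\zeta)$, set
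\[
t:=U(\zeta)/U(z),\qquad\lambda:=(1+t)/2,\qquad\delta:=|g(z)-g(\zeta)|.
\]
The integrand in $\cE(\varphi)$ is then $(1-t)^{p-1}\bigl(|g(z)|^p-t^{1-p}|g(\zeta)|^p\bigr)$. By convexity,
\[
|g(z)|^p\le\lambda^{1-p}|g(\zeta)|^p+(1-\lambda)^{1-p}\delta^p .
\]
So the integrand is at most $2^{p-1}\delta^p-\rho(t)|g(\zeta)|^p$, where
\[
\rho(t):=(1-t)^{p-1}\bigl(t^{1-p}-\lambda^{1-p}\bigr).
\]
The ratio $\rho(t)/(t^{-(p-1)/p}-1)^p$ is continuous and positive on $(0,1)$, and it has positive limits at both endpoints. Hence there is a constant $c=c(p)>0$ such that
\[
\rho(t)\ge c\bigl(t^{-(p-1)/p}-1\bigr)^p=c\,\frac{|W(z)-W(\zeta)|^p}{W(\zeta)^p}.
\]
Substituting into \eqref{E:EL}, and using \eqref{E:H1} to bound $\int|g|^p\,dm$, we obtain
\begin{equation}\label{E:half}
\int\frac{E|g|^p}{W^p}\,dm
+2c\iint_{W(z)>W(\zeta)}|g(\zeta)|^p\frac{|W(z)-W(\zeta)|^p}{W(\zeta)^p}\,d\nu\le C\|g\|^p .
\end{equation}

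It remains to treat the region where $W(z)<W(\zeta)$. There $|W(z)-W(\zeta)|\le W(\zeta)$, and so
\[
|g(\zeta)|\frac{|W(z)-W(\zeta)|}{W(\zeta)}\le|g(z)|\frac{|W(z)-W(\zeta)|}{W(z)}+|g(z)-g(\zeta)| .
\]
Because $\nu$ is symmetric, the $p$-th power of the first term on the right has the same integral over this region as the double integral in \eqref{E:half}. The second term contributes at most $\|g\|^p$. This proves \eqref{E:carleson}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mult}]
Set $E(\zeta):=1+\sum_jD_\zeta(f_j)^p$, so that $E\in L^1(\TT)$. Apply Lemma~\ref{L:potential} to $E_n:=\min\{E,n\}$, and call the resulting function $W_n$. Let
\[
V_n:=2PW_n-\widehat{W_n}(0).
\]
Then $\operatorname{Re}V_n=W_n$ a.e.\ on $\TT$ and $\operatorname{Re}V_n\ge1$ on $\DD$. Also $V_n(0)\le(\int E\,dm)^{1/p}$. Passing to a subsequence, we may suppose that $V_n\to V$ locally uniformly, where $\operatorname{Re}V\ge1$. Define
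\[
\psi_t:=\frac1{1+tV}\quad(0<t\le1),\qquad\psi:=\psi_1 .
\]
These functions are bounded by $1$. They have positive real part, so they are outer.

We first show that the $\psi_t$ are multipliers, with uniformly bounded norms. For almost every $\zeta$, we have $W_n=W_n(\zeta)+(z-\zeta)k$ with $\|k\|_\zeta=\widetilde D_\zeta(W_n)<\infty$. By \eqref{E:Plocal}, $D_\zeta(V_n)\le2K\widetilde D_\zeta(W_n)$. Applying \eqref{E:revprod} with $f=1+tV_n$ and $u=1/f$, we deduce that
\[
D_\zeta\Bigl(\frac1{1+tV_n}\Bigr)\le\frac{tD_\zeta(V_n)}{|1+tV_n(\zeta)|}\le2K\frac{\widetilde D_\zeta(W_n)}{W_n(\zeta)} .
\]
By \eqref{E:prod} and \eqref{E:carleson}, it follows that $\|g/(1+tV_n)\|\le C\|g\|$ for all polynomials $g$. Lemma~\ref{L:weak} and the density of polynomials now give
\begin{equation}\label{E:psit}
\|\psi_tg\|\le C\|g\|\qquad(g\in B^s_p,\ 0<t\le1).
\end{equation}

Next, let $g$ be a polynomial. For $n\ge l$, inequality \eqref{E:carleson} implies that
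\[
\int|g|^p\,|1+V_n|^{-p}E_l\,dm\le C\|g\|^p .
\]
The functions $1/(1+V_n)$ converge to $\psi$ weak* in $L^\infty(\TT)$, and hence weakly in $L^p(|g|^pE_l\,dm)$. Letting first $n\to\infty$ and then $l\to\infty$, we get $\int|\psi g|^pE\,dm\le C\|g\|^p$. By \eqref{E:prod},
\[
D_\zeta(f_j\psi g)\le\|f_j\|_\infty D_\zeta(\psi g)+|\psi(\zeta)g(\zeta)|D_\zeta(f_j).
\]
Together with \eqref{E:psit}, this yields $\|\psi f_jg\|\le C(1+\|f_j\|_\infty)\|g\|$. As before, the estimate extends to all $g\in B^s_p$, so $\psi f_j$ is a multiplier.

Finally, $\psi f_j\in[f_j]$ by Theorem~\ref{T:Fejer}\,(ii). Since $|\psi_t/\psi|\le1/t$, the same theorem gives $\psi_tf_j\in[\psi f_j]$. By \eqref{E:psit}, these functions are bounded in $B^s_p$, and they tend pointwise to $f_j$ as $t\to0$. Hence $f_j\in[\psi f_j]$.
\end{proof}

\section{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:smirnov}}\label{S:main}

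\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:general}\,(ii) provides a bounded generator $h$ of $M$. By Theorem~\ref{T:mult}, there is a multiplier $\phi=\psi h$ with $[\phi]=[h]=M$. The last assertion is Theorem~\ref{T:general}\,(iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:smirnov}]
Put $f_1:=f/H_{f,1}$ and $f_2:=1/H_{f,1}$. Both functions are bounded, and both belong to $B^s_p$ by Lemma~\ref{L:quotient}. Take $\psi$ as in Theorem~\ref{T:mult}, and set $\phi_j:=\psi f_j$. Then $f=\phi_1/\phi_2$, the function $\phi_2$ is outer, and $[\phi_2]=[f_2]$. In particular, $f$ and $\phi_1$ have the same zeros.

To see that $f_2$ is cyclic, apply Lemma~\ref{L:quotient} with $g=k=t$. It shows that the functions $t/H_{f,t}$, for $t\ge1$, are bounded in $B^s_p$. Each is a bounded multiple of $f_2$, and they tend pointwise to $1$ as $t\to\infty$. Thus $1\in[f_2]$, and so $[f_2]=B^s_p$.
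\end{proof}

\section{Concluding remarks and questions}\label{S:conclusion}

(1) Theorem~\ref{T:main} reduces the study of invariant subspaces of $B^s_p$ to that of the subspaces $[F]$ with $F$ an outer multiplier. It does not decide when two such functions generate the same subspace. An answer in terms of boundary zero sets alone seems unlikely, since a counterexample to the Brown--Shields conjecture for the Dirichlet space has been announced in \cite{CFG26}.

\medskip
(2) The symmetry of $\nu$ was used in Lemma~\ref{L:potential}, and this is why Theorem~\ref{T:mult} is restricted to $B^s_p$. Is every invariant subspace of $X^s_{p,q}(\mu)$ generated by a multiplier?

\medskip
(3) Our method does not cover the endpoints $s=0$ and $p=1$ of the Besov scale, where \eqref{E:Riesz} fails. Is every invariant subspace singly generated in the space defined by $\int_\DD|f'|^p(1-|z|)^{p-1}\,dA<\infty$, when $1\le p<2$?

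\medskip
(4) In the Dirichlet space, the generator can be taken to be the function in the unit ball of $M$ that maximizes $\operatorname{Re}\widehat f(d)$. The generator constructed here depends on several choices. Is there a natural norm on $B^s_p$ for which the extremal function always generates $M$?

\end{document}
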